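\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\Ep}{\mathit{Ep}}
\newcommand{\Ed}{\mathit{Ed}}
\newcommand{\Eo}{\mathit{Eo}}
\newcommand{\Pt}{\mathit{Pt}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Commutator Test\\ and the Reconstruction of Chains and Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCleary and Rubin proved that every isomorphism between locally moving,
$2$-interval-transitive groups of automorphisms of dense chains is induced by
a unique monotone bijection of the Dedekind completions. They proved analogues
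for circles and for groups containing reversals, and showed that the
reconstruction is first order. We give a short, self-contained proof of all
these statements under the original hypotheses.

The proof rests on one lemma: if some group element makes each of finitely many
pairs of supports overlap, then some group element makes each of the
corresponding commutators nontrivial. For chains it follows at once that the
supports of nonidentity elements $a$ and $b$ lie one to the left of the other
iff
\[
\forall g\ \bigl([gag^{-1},b]=1\ \vee\ [gbg^{-1},a]=1\bigr).
\]
Rubin's Expressibility Theorem, the Boolean algebra of regular open sets, and
the theorems on high transitivity are not needed.
\end{abstract}

\section{Introduction}

We are concerned with recovering a chain or a circle from a group that acts on
it. We first fix the four settings and the hypotheses, which are those of
McCleary and Rubin \cite{MR}.

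Let $L$ be a dense chain without endpoints or a dense circular order, and let
$X$ be its Dedekind completion (without endpoints, for a chain). We call $X$ a
\emph{line} or a \emph{circle}; it need not be separable. An \emph{interval} is
a nonempty bounded open interval or an open ray of a line, or an open arc with
two distinct endpoints on a circle. The intervals are a base for a Hausdorff
topology without isolated points, and by completeness they are connected.

On a circle, ``order'' always means circular order. A sequence of distinct
points or disjoint intervals is \emph{in order} if it increases (on a line) or
runs once counterclockwise (on a circle). A bijection is \emph{monotone} if it
preserves or reverses order. Monotone permutations of $L$ extend uniquely to
$X$, and we work in $X$ throughout.

\begin{defn}\label{types}
Let $G$ be a group of monotone permutations of $X$. We consider pairs
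$\pair XG$ of four \emph{types}, each with an associated number $n$:
\begin{center}
\begin{tabular}{lllc}
type & $X$ & the elements of $G$ & $n$\\ \hline
linear & line & preserve order & 2\\
monotonic & line & preserve or reverse order & 3\\
circular & circle & preserve order & 3\\
monocircular & circle & preserve or reverse order & 4
\end{tabular}
\end{center}

(1) The \emph{support} of $g$ is the open set $\supp(g)=\{x\mid g(x)\ne x\}$.
For open $U$, put $G_U=\{g\in G\mid\supp(g)\subseteq U\}$. We call $G$
\emph{locally moving} if $G_U\neq1$ whenever $U\neq\emptyset$.

(2) $G$ is \emph{$n$-interval-transitive} if for any two sequences of intervals
$I_1,\dots,I_n$ and $J_1,\dots,J_n$, each in order, some $g\in G$ satisfies
$g(I_i)\cap J_i\ne\emptyset$ for all $i$.

(3) $\pair XG$ is \emph{admissible} if it satisfies (1) and (2), with the $n$
of its type.
\end{defn}

For a group acting on $L$, conditions (1) and (2) mean the same in $L$ as in
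$X$, because $L$ is dense and invariant.

\begin{theorem}[Reconstruction Theorem]\label{RT}
Let $\pair{X_1}{G_1}$ and $\pair{X_2}{G_2}$ be admissible and of the same type,
and let $\alpha:G_1\to G_2$ be an isomorphism. Then there is a unique monotone
bijection $\tau:X_1\to X_2$ such that $\alpha(g)=\tau g\tau^{-1}$ for all
$g\in G_1$.
\end{theorem}

The first order version concerns a particular dense subset of $X$. Write
$a^g=gag^{-1}$, with tuples conjugated entrywise, and write $U^\perp$ for the
complement of the closure of $U$.

\begin{defn}
(1) A \emph{gap} of $a\in G-\{1\}$ is a connected component of
$\supp(a)^\perp$; on a line we require it to be a ray. Let $\Ep$ be the set of
all endpoints of gaps. On a line these are the suprema and infima of supports.

(2) On a line, $\Ed(x_1,x_2;y_1,y_2)$ means that the two pairs are both
increasing or both decreasing. On a circle, $\Eo(x_1,x_2,x_3;y_1,y_2,y_3)$
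means that each triple has distinct entries and that the two have the same
orientation.
\end{defn}

\begin{theorem}[Interpretation Theorem]\label{IT}
For each type there are three first order formulas of group theory, without
parameters, with the following property. For every admissible $\pair XG$ of that
type, the first formula defines a set $D$ of tuples from $G$, and there is a
surjection $\Pt:D\to\Ep$ such that:

{\rm(1)} $\Pt(d^g)=g(\Pt(d))$ for all $d\in D$ and $g\in G$.

{\rm(2)} The second formula defines the relation $\Pt(d)=\Pt(e)$.

{\rm(3)} The third defines the preimage under $\Pt$ of $\Ed$ (respectively,
$\Eo$).

\noindent
Consequently, if two admissible groups of the same type are elementarily
equivalent, then so are their actions on $\pair{\Ep}{\Ed}$ (respectively,
$\pair{\Ep}{\Eo}$).
\end{theorem}

These are Theorems 1, 3 and 4 in the abstract of \cite{MR}, together with their
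analogues for groups with reversals. In the body of that paper they are
Theorems 7.6 and 7.12(1) and the corresponding parts of Theorems 7.18, 7.20
and 7.23. We do not treat its examples or its results under other transitivity
hypotheses.

\medskip

The history begins with full homeomorphism groups, studied by Fine and
Schweigert \cite{FS} and Whittaker \cite{Wh}. Holland \cite{Ho} treated
lattice-ordered permutation groups. McCleary \cite{Mc}, and then Bieri and
Strebel \cite{BS}, treated groups with forms of triple transitivity and with
positive elements. First order versions are due to Gurevich and Holland
\cite{GH}, Jambu-Giraudet \cite{JG} and Rubin \cite{Ru}.

McCleary and Rubin reached the hypotheses above as follows. They first prove
Rubin's Expressibility Theorem, which defines inclusion of regularized supports
in any locally moving group. With it they define the relative position of
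supports, and they then build points, separately for lines and for circles. For
groups with reversals they also prove that the action is highly
interval-transitive and that the bounded elements inherit this
\cite[Section 12]{MR}.

Belk, Elliott and Matucci \cite[Sections 1--2]{BEM} have since shortened the
first of these steps. Their proof retains Rubin's ``algebraic disjointness''
and the passage to twelfth powers. Rubin's theorem on locally compact spaces
\cite{Ru89,BEM} cannot replace the later steps, since it assumes a locally dense
action. An admissible linear group need not be locally dense
\cite[Example 13.4 and Theorem 12.14]{MR}. For the same reason it need not be
locally moving in the stronger sense of Brum, Matte Bon, Rivas and Triestino
\cite{BMRT}.

Our proof omits the first step altogether. We never need to decide whether two
given supports meet, but only whether \emph{some} group element makes several
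pairs of supports meet. Lemma~\ref{COMM} shows that in such a statement
``the supports meet'' can simply be replaced by ``the elements do not commute''.
This settles the linear case in half a page. One further argument handles the
other three types together, without high transitivity.

Several ingredients are borrowed. The case of a single pair in
Lemma~\ref{COMM} is essentially \cite[Lemma 5.12(3)]{MR}, which comes from
Rubin's proof of the Expressibility Theorem. The device of modifying an element
while keeping finitely many of its values is familiar from Ab\'ert's work on
group laws \cite{Ab}. Our formula for the linear case is that of
\cite[Proposition 7.30]{MR} after the replacement just described, and the
naming of points by tuples of supports also follows \cite{MR}. Comparing
supports by means of conjugates is an old technique for groups with positive
elements \cite{GH,JG}. Elliott \cite{El} uses commutator inequalities like ours
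to compute the Zariski topology of groups containing Thompson's $F$ or $T$.
What we add is the simultaneous form of the lemma, its use in place of the
Expressibility Theorem, and the common treatment of three types in
Section~\ref{OTHER}. No result from the literature is assumed.

\medskip

Section~\ref{PRE} reduces Theorem~\ref{RT} to Theorem~\ref{IT}.
Section~\ref{LMG} proves the commutator lemma. Section~\ref{LIN} deals with the
linear type, and a reader interested only in that type can stop there.
Section~\ref{OTHER} deals with the rest.

\section{Preliminaries}\label{PRE}

We use freely that $\supp(a^g)=g(\supp(a))$ and that permutations with disjoint
supports commute. The next lemma is standard.

\begin{lemma}\label{BASIC}
Let $G$ be locally moving, and let $U$ be a nonempty open set.

{\rm(1)} A homeomorphism of $X$ centralizes $G_U$ iff it is the identity on
$U$. Hence $G_U$ is nonabelian, and its centralizer in $G$ is $G_{U^\perp}$.

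{\rm(2)} For intervals $I$ and $J$, we have $I\cap J\ne\emptyset$ iff
$G_I\cap G_J\ne1$, and $I\subseteq J$ iff $G_I\subseteq G_J$.

{\rm(3)} $\Ep$ is $G$-invariant and dense in $X$.
\end{lemma}

\begin{proof}
(1) If $f$ moves a point of $U$, pick a nonempty open $V\subseteq U$ with
$f(V)\cap V=\emptyset$, and pick $k\in G_V-\{1\}$. Then $k^f$ is supported in
$f(V)$, so $k^f\ne k$. The converse follows from disjointness of supports.

(2) We have $G_I\cap G_J=G_{I\cap J}$. If $I\not\subseteq J$, then the open set
$I\cap J^\perp$ is nonempty, so it supports an element of $G_I-G_J$.

(3) Invariance is clear. A nonidentity element supported in a bounded interval
$I$ has a gap with an endpoint in the closure of $I$.
\end{proof}

\begin{note}
In \cite{MR}, local movability is sometimes replaced by the existence of one
element $a\neq1$ supported in a bounded interval $K$. Given
$n$-interval-transitivity, this is equivalent. Indeed, let $J$ be an interval.
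Choose $I_1,\dots,I_n$ in order with $K$ between $I_1$ and $I_2$, and choose
$J_1,\dots,J_n$ successively along $J$. An element $g$ with
$g(I_i)\cap J_i\neq\emptyset$ for all $i$ preserves order and maps $K$ into
$J$. Thus $1\ne a^g\in G_J$.
\end{note}

\begin{proof}[Deduction of Theorem~\ref{RT} from Theorem~\ref{IT}]
The isomorphism $\alpha$ preserves the three formulas. So
$\Pt_1(d)\mapsto\Pt_2(\alpha(d))$ is a well defined bijection
$\Ep_1\to\Ep_2$. It preserves $\Ed$ or $\Eo$ and is therefore monotone. By
density it extends to a monotone bijection $\tau:X_1\to X_2$. By
Theorem~\ref{IT}(1), $\tau g=\alpha(g)\tau$ on $\Ep_1$, and hence on $X_1$. If
$\tau'$ also induces $\alpha$, then $\tau^{-1}\tau'$ centralizes $G_1$, and so
is the identity by Lemma~\ref{BASIC}(1).
\end{proof}

The last sentence of Theorem~\ref{IT} follows from (1)--(3). Replacing point
variables by tuples ranging over $D$ translates each sentence about the action
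into a sentence about $G$, in a way that depends only on the type. It remains to
construct $D$ and $\Pt$. Below, ``definable'' means defined by a first order
formula of group theory that depends only on the type.

\section{Locally moving groups}\label{LMG}

The following lemma uses no transitivity. It holds, with the same proof, on any
Hausdorff space without isolated points.

\begin{lemma}[Commutator Lemma]\label{COMM}
Let $G$ be locally moving, and let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be
elements of $G$. The following are equivalent:

{\rm(1)} Some $g\in G$ satisfies $g(\supp(a_i))\cap\supp(b_i)\neq\emptyset$ for
all $i$.

{\rm(2)} Some $g\in G$ satisfies $[a_i^g,b_i]\neq1$ for all $i$.
\end{lemma}

\begin{proof}
Clearly (2) implies (1). For the converse we begin with one pair.

\smallskip\noindent
\textbf{Claim.} \emph{If $a,b\in G$ and $U$ is a nonempty open set disjoint from
$a(U)$ and $b(U)$, then $[a^h,b]\ne1$ for some $h\in G_U$.}
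\smallskip

Suppose not. Taking $h=1$ gives $ab=ba$; call this element $c$. Let $x\in U$ and
$h\in G_U$. The points $b(x)$ and $ah^{-1}(x)$ lie outside $U$ and so are fixed
by $h$. Thus the equation $hah^{-1}b(x)=bhah^{-1}(x)$ reduces to
\[
hc(x)=ch^{-1}(x).
\]
For $h,k\in G_U$ we apply this three times:
\[
ck^{-1}h^{-1}(x)=hkc(x)=hck^{-1}(x)=ch^{-1}k^{-1}(x).
\]
So $G_U$ is abelian, contrary to Lemma~\ref{BASIC}(1). This proves the Claim.

Now suppose that $g$ satisfies (1), and that $[a_i^g,b_i]\neq1$ for all $i<j$.
Each of these conditions is witnessed by evaluating $g$ and $g^{-1}$ at finitely
many points. Hence there is a finite $F\subseteq X$ such that they all hold for
every element of $G$ that agrees with $g$ on $F$. The open set
$\supp(a_j^g)\cap\supp(b_j)$ is nonempty. It therefore contains a nonempty open
$U$ that is disjoint from $g(F)$, $a_j^g(U)$ and $b_j(U)$. The Claim, applied to
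$a_j^g$ and $b_j$, gives $h\in G_U$ with $[a_j^{hg},b_j]\ne1$. Since $hg$ agrees
with $g$ on $F$, it retains all the earlier conditions. After $m$ such steps we
have (2).
\end{proof}

For the rest of the paper $\pair XG$ is admissible, and $n$ is the number
attached to its type.

\begin{defn}
(1) A \emph{configuration} is an $n$-tuple of distinct points of $X$. It is a
configuration \emph{of} $\vec a\in G^n$ if its $i$th entry lies in $\supp(a_i)$
for each $i$.

(2) Configurations $\vec x$ and $\vec y$ are \emph{similar} if the map
$x_i\mapsto y_i$ preserves order, or if it reverses order and $G$ contains an
order-reversing element. This is an equivalence relation, and $g(\vec x)$ is
similar to $\vec x$ for every $g\in G$.

(3) $E(\vec a;\vec b)$ is the formula
$\exists g\,\bigwedge_{i=1}^n[a_i^g,b_i]\neq1$.
\end{defn}

\begin{prop}\label{SIM}
$E(\vec a;\vec b)$ holds iff some configuration of $\vec a$ is similar to some
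configuration of $\vec b$.
\end{prop}

\begin{proof}
If $g$ witnesses $E(\vec a;\vec b)$, the open sets
$\supp(a_i)\cap g^{-1}(\supp(b_i))$ are nonempty. Choose distinct points $x_i$
in them. Then $\vec x$ and $g(\vec x)$ are as required.

Conversely, let $\vec x$ and $\vec y$ be similar configurations of $\vec a$ and
$\vec b$. Choose $r\in G$ such that $r(x_i)\mapsto y_i$ preserves order. Choose
disjoint intervals $I_i\subseteq r(\supp(a_i))$ around the points $r(x_i)$, and
disjoint intervals $J_i\subseteq\supp(b_i)$ around the points $y_i$. After a
common renumbering both sequences are in order, so some $g\in G$ has
$g(I_i)\cap J_i\ne\emptyset$ for all $i$. Then $gr$ satisfies condition (1) of
Lemma~\ref{COMM}.
\end{proof}

\section{The linear case}\label{LIN}

Here $n=2$, and two configurations are similar iff both are increasing or both
are decreasing.

\begin{proof}[Proof of Theorem~\ref{IT} for the linear type]
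By Proposition~\ref{SIM}, $E(a,b;b,a)$ holds iff each of $\supp(a)$ and
$\supp(b)$ has a point to the left of some point of the other. Since supports
are open,
\[
D=\{(a,b)\mid a\ne1,\ b\ne1,\ \neg E(a,b;b,a)\}
\]
consists of the pairs of nonidentity elements for which one support lies wholly
to the left of the other. For $(a,b)\in D$, let $R(a,b)$ be the gap of $a$ that
contains $\supp(b)$, and let $\Pt(a,b)$ be its endpoint. Every gap supports a
nonidentity element, so $\Pt$ maps $D$ onto $\Ep$. Condition (1) is clear.

We claim that
\[
G_{R(a,b)}=\{c\mid\neg E(a,b;c,a)\}.
\]
By symmetry assume that $\supp(a)<\supp(b)$, so that $R(a,b)=(s,\infty)$ with
$s=\sup\supp(a)$. By Proposition~\ref{SIM}, $E(a,b;c,a)$ says that some point of
$\supp(c)$ is to the left of some point of $\supp(a)$. As $\supp(c)$ is open,
this means that $\supp(c)\not\subseteq(s,\infty)$, which proves the claim.

There are two rays with endpoint $\Pt(a,b)$, namely $R(a,b)$ and $R(a,b)^\perp$.
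By Lemma~\ref{BASIC}(1), the subgroup supported in the second is the centralizer
of $G_{R(a,b)}$. So both subgroups are definable from $(a,b)$, and by
Lemma~\ref{BASIC}(2) inclusion between such rays is definable. This gives (2)
and (3). Two points are equal iff they have the same two rays. The relation
$\Ed(x_1,x_2;y_1,y_2)$ holds iff there are rays $R_i$ with endpoint $x_i$ and
$Q_i$ with endpoint $y_i$ such that
\[
R_1\subsetneq R_2,\qquad Q_1\subsetneq Q_2,\qquad
R_1\subseteq Q_1\ \text{ or }\ Q_1\subseteq R_1,
\]
because two rays are comparable iff they point the same way.
\end{proof}

\section{The monotonic, circular and monocircular cases}\label{OTHER}

Now $n\ge3$. We shall define a base of intervals in $G$ and then obtain the
points as their endpoints. The three types share the following property.
\begin{quote}
$(*)$ Two configurations that differ only in the $i$th entry are similar iff
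their $i$th entries lie in the same component of the complement of the other
$n-1$ entries.
\end{quote}
Indeed, the condition says that the correspondence between them preserves
order. In the two types that allow reversals, the correspondence fixes two
points of a line or three points of a circle, so it cannot reverse order.

\begin{defn}
A tuple $(U_1,\dots,U_n)$ of nonempty open sets is \emph{pure} if all
configurations in $U_1\times\dots\times U_n$ are similar. A tuple of nonidentity
elements of $G$ is \emph{pure} if the tuple of their supports is.
\end{defn}

Changing one entry at a time and using $(*)$, we see that any $n$ nonempty open
sets lying in pairwise disjoint intervals form a pure tuple.

\begin{lemma}\label{PURE}
Let $(U_1,\dots,U_n)$ be pure. Then the $U_i$ are pairwise disjoint, and $U_1$
lies in a single component $J$ of $W=(U_2\cup\dots\cup U_n)^\perp$. An open set
$V$ is contained in $J$ iff $(U_1\cup V,U_2,\dots,U_n)$ is pure.
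\end{lemma}

\begin{proof}
If $U_i$ met $U_j$ for some $i\ne j$, we could choose $x_j\in U_i\cap U_j$ and
place $x_i$ just on either side of it, keeping the other entries fixed. By $(*)$
this contradicts purity. So the sets are disjoint, and $U_1\subseteq W$.

Suppose that $x,x'\in U_1$ lie in different components of $W$. Then every
interval with endpoints $x$ and $x'$ meets $U_2\cup\dots\cup U_n$. A line has
one such interval, and we choose a point of some $U_j$, $j\ge2$, in it. A circle
has two. There we choose a point in each, from two \emph{different} sets among
$U_2,\dots,U_n$. This is possible because there are at least two of these sets
and each meets one of the two arcs. In both cases, complete the choice to points
$x_2\in U_2,\dots,x_n\in U_n$. These separate $x$ from $x'$, and $(*)$ again
contradicts purity.

If $V\subseteq J$, then $(*)$ shows that $(U_1\cup V,U_2,\dots,U_n)$ is pure.
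Conversely, if this tuple is pure, then $U_1\cup V$ lies in one component of $W$
by what we have just proved.
\end{proof}

For pure $\vec a\in G^n$, let $J(\vec a)$ be the component of
$(\supp(a_2)\cup\dots\cup\supp(a_n))^\perp$ that contains $\supp(a_1)$. It is
open, connected and not dense, so it is an interval. Let $\CJ$ be the set of all
these intervals.

\begin{lemma}\label{DEF}
Purity of $\vec a$ is definable, and so is the relation $c\in G_{J(\vec a)}$.
\end{lemma}

\begin{proof}
A tuple $\vec a$ of nonidentity elements is pure iff
\[
\forall\vec b\ \forall\vec c\
\bigl(E(\vec a;\vec b)\wedge E(\vec a;\vec c)\rightarrow E(\vec b;\vec c)\bigr).
\]
Necessity is immediate from Proposition~\ref{SIM}. For sufficiency, suppose that
$\vec a$ has dissimilar configurations $\vec x$ and $\vec y$. Choose nonidentity
elements $b_i$ supported in disjoint intervals around the $x_i$. Then every
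configuration of $\vec b$ is similar to $\vec x$. Choose $\vec c$ in the same
way for $\vec y$. For these tuples the implication fails.

Now let $\vec a$ be pure and $c\ne1$. By Lemma~\ref{PURE} with $V=\supp(c)$, and
by Proposition~\ref{SIM}, $c\in G_{J(\vec a)}$ iff $(c,a_2,\dots,a_n)$ is pure
and $E(\vec a;c,a_2,\dots,a_n)$ holds.
\end{proof}

\begin{lemma}\label{BASE}
{\rm(1)} If $F$ is a single point or a bounded closed interval, and $F$ lies in
an interval $I$, then $F\subseteq J\subseteq I$ for some $J\in\CJ$. In
particular $\CJ$ is a base.

{\rm(2)} The endpoints of members of $\CJ$ are exactly the points of $\Ep$.
\end{lemma}

\begin{proof}
(1) Choose disjoint subintervals $I_1,\dots,I_n$ of $I$ with $F\subseteq I_1$,
and with $I_2$ and $I_3$ on opposite sides of $I_1$ in $I$. Pick
$a_i\in G_{I_i}-\{1\}$. Then $\vec a$ is pure and
$I_1\subseteq J(\vec a)\subseteq I$.

(2) Let $x$ be an endpoint of $J=J(\vec a)$. On a circle $J$ is a gap of
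$a_2\cdots a_n$, since these factors have disjoint supports. On a line, $x$ lies
in the closure of $\supp(a_j)$ for some $j\ge2$. By Lemma~\ref{PURE} with the
indices permuted, $\supp(a_j)$ lies on one side of $\supp(a_1)$, and hence on
one side of $J$. So $x$ is its supremum or infimum. In both cases $x\in\Ep$.

Conversely, let $x$ be an endpoint of a gap $K$ of $a$. Put $a_2=a$. For
$i\ne2$, choose disjoint intervals $I_i\subseteq K$, with $x$ an endpoint of
$I_1$, and pick $a_i\in G_{I_i}-\{1\}$. Since $\supp(a)$ lies in the interval
$K^\perp$, the tuple $\vec a$ is pure. The interval $J(\vec a)$ contains $I_1$
but not $x$, so $x$ is one of its endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IT} for the remaining types]
The members of $\CJ$ are named by pure tuples. By Lemmas \ref{DEF} and
\ref{BASIC}(2), formulas of group theory can quantify over $\CJ$, and can say
that two members meet or that one contains another. Below, $J$, $K$ and $M$
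range over $\CJ$.

Say that $K$ \emph{cuts} $J$ if $K\cap J\ne\emptyset$ and $K\not\subseteq J$.
Since $K$ is open and connected, this holds iff $K$ contains an endpoint of $J$.
Let $D$ consist of the names of those pairs $(J,K)$ such that $K$ cuts $J$, but
no two disjoint members of $\CJ$ inside $K$ both cut $J$. As $\CJ$ is a base,
this says that $K$ contains exactly one endpoint of $J$. Let $\Pt(J,K)$ be that
endpoint. By Lemma~\ref{BASE}, $\Pt$ maps $D$ onto $\Ep$. Condition (1) holds
because $J(\vec a^{\,g})=g(J(\vec a))$.

Membership of points in intervals is definable, since
\[
\Pt(J,K)\in M\quad\text{iff}\quad
\text{some member of $\CJ$ contained in both $K$ and $M$ cuts $J$.}
\]
Two points are equal iff they lie in the same members of $\CJ$, which gives (2).

For (3), call a sequence of distinct points \emph{monotone} if it or its reverse
is in order. By connectedness and Lemma~\ref{BASE}(1), for distinct points:
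\begin{itemize}
\item On a line, $(x,y,z)$ is monotone iff every $M$ containing $x$ and $z$
contains $y$.
\item On a circle, $(x,y,z,w)$ is monotone iff every $M$ containing $x$ and $z$
contains $y$ or $w$.
\end{itemize}
A longer sequence is monotone iff all its subsequences of length three
(respectively, four) are. So monotonicity is definable for sequences of any
fixed length.

We finish by the usual passage to $\Ed$ and $\Eo$ (compare
\cite[Section 2]{MR}), using the density of $\Ep$. On a line,
$\Ed(\vec x;\vec y)$ holds iff there are $u,v\in\Ep$ such that $(u,x_1,x_2,v)$
and $(u,y_1,y_2,v)$ are both monotone. On a circle, $\Eo(\vec x;\vec y)$ holds
iff there are $u,v,w\in\Ep$ and cyclic permutations $\vec x'$ of $\vec x$ and
$\vec y'$ of $\vec y$ such that $(u,v,w,\vec x')$ and $(u,v,w,\vec y')$ are both
monotone. For the forward implications, take $u$ and $v$ beyond the given points
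on opposite sides of the line, or take $u,v,w$ suitably oriented in an arc that
misses the given points. The reverse implications are immediate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, Group laws and free subgroups in topological groups,
\emph{Bull. London Math. Soc.} 37 (2005), 525--534.

\bibitem{BEM} J. Belk, L. Elliott and F. Matucci, A short proof of Rubin's
theorem, arXiv:2203.05930.

\bibitem{BS} R. Bieri and R. Strebel, \emph{On Groups of PL-homeomorphisms of
the Real Line}, Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

\bibitem{BMRT} J. Brum, N. Matte Bon, C. Rivas and M. Triestino, Locally moving
groups and laminar actions on the line, arXiv:2104.14678.

\bibitem{El} L. Elliott, The Zariski topology on homeomorphism groups,
arXiv:2601.15185.

\bibitem{FS} N. J. Fine and G. E. Schweigert, On the group of homeomorphisms of
an arc, \emph{Ann. of Math.} 62 (1955), 237--253.

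\bibitem{GH} Y. Gurevich and W. C. Holland, Recognizing the real line,
\emph{Trans. Amer. Math. Soc.} 265 (1981), 527--534.

\bibitem{Ho} W. C. Holland, Transitive lattice-ordered permutation groups,
\emph{Math. Z.} 87 (1965), 420--433.

\bibitem{JG} M. Jambu-Giraudet, Bi-interpretable groups and lattices,
\emph{Trans. Amer. Math. Soc.} 278 (1983), 253--269.

\bibitem{Mc} S. H. McCleary, Groups of homeomorphisms with manageable
automorphism groups, \emph{Comm. Algebra} 6 (1978), 497--528.

\bibitem{MR} S. McCleary and M. Rubin, Locally moving groups and the
reconstruction problem for chains and circles, arXiv:math/0510122.

\bibitem{Ru89} M. Rubin, On the reconstruction of topological spaces from their
groups of homeomorphisms, \emph{Trans. Amer. Math. Soc.} 312 (1989), 487--538.

\bibitem{Ru} M. Rubin, Locally moving groups and reconstruction problems, in
\emph{Ordered Groups and Infinite Permutation Groups}, Math. Appl. 354, Kluwer,
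1996, 121--157.

\bibitem{Wh} J. V. Whittaker, On isomorphic groups and homeomorphic spaces,
\emph{Ann. of Math.} 78 (1963), 74--91.

\end{thebibliography}
\end{document}
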